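\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[subsection]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\ceiling}[1]{\lceil#1\rceil}

\title[Estimating sumsets]{Estimating sumsets in arbitrary abelian groups and arithmetic removal for most right-hand sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a subset of a finite abelian group. We show that one can estimate the density of $A+A$ to within $\epsilon$, up to the deletion of a set of density $\epsilon$ from $A$, with a number of membership queries that depends on $\epsilon$ alone. This answers a question of De, Nadimpalli and Servedio; it was known for groups of bounded exponent. In cyclic groups, non-adaptive algorithms need superpolynomially many queries.

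We also prove that the arithmetic removal lemma for $x_1+\cdots+x_k=z$ holds with a singly exponential bound, in place of a tower, for all but a small proportion of the elements $z$.
\end{abstract}

\maketitle

\parindent 0mm
\parskip 4mm

\section{Introduction}

We study two questions about the sums that survive when a few elements are deleted from a set. One asks whether they can be counted by sampling, and the other whether they must have many representations. Both are much better understood in vector spaces over small fields than in cyclic groups, and our bounds will be uniform over all finite abelian groups. Throughout, $G$ is such a group, $N=\abs{G}$, $\mu(A)=\abs{A}/N$ and $\epsilon\in(0,1/2]$. The letters $c$ and $C$ stand for positive absolute constants.

\subsection*{Estimating sumsets}

Suppose that we can learn about a set $A\subset G$ only by asking whether given elements belong to it. A few such queries cannot determine $\mu(A+A)$ even roughly, since a set of size $O(\sqrt{N})$ may have the whole group as its sumset and yet look empty. De, Nadimpalli and Servedio \cite{DNS} found that the situation changes if a small perturbation of $A$ is allowed. Call a number $v$ an \emph{$\epsilon$-estimate} for $A+A$ if there is a set $A'\subset A$ with
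\[ \mu(A\setminus A')\leq\epsilon \quad\text{and}\quad \abs{v-\mu(A'+A')}\leq\epsilon. \]
An \emph{$\epsilon$-estimator} for $G$ is a randomised algorithm that, for every $A\subset G$, returns an $\epsilon$-estimate with probability at least $2/3$. It is \emph{non-adaptive} if it chooses all of its queries before seeing any answers.

\begin{theorem}[\cite{DNS}]
There is an $\epsilon$-estimator for $\F_2^n$ whose number of queries depends only on $\epsilon$.
\end{theorem}

The proof is an algorithmic implementation of Green's arithmetic regularity lemma \cite{green:regularity}, and the extension to other finite abelian groups was posed as a problem in \cite{DNS}. Datta, Ghosh, Kayal and Roy \cite{DGKR} recently solved it for groups of bounded exponent, again by making regularity constructive. This leaves out large cyclic groups, and with them sets of integers. We solve the problem in general.

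\begin{theorem}\label{thm:estimate}
Every finite abelian group has a non-adaptive $\epsilon$-estimator making at most
\[ C\epsilon^{-5}\delta^{-1}\log^2(1/\delta) \]
queries, where $\delta=\delta_3(\epsilon^2/500)$ is the constant in the removal lemma, Theorem \ref{thm:green} below. In particular, the number of queries is bounded by a tower of twos of height $O(\log(1/\epsilon))$, independently of the group.
\end{theorem}

The theorem also covers subsets of $\{1,\ldots,n\}$, since reduction modulo $2n$ preserves the sizes of their sumsets. For sums of more than two copies of $A$ we obtain the same qualitative conclusion with a worse bound; see Proposition \ref{prop:hfold}.

Some dependence on a problem of removal type is unavoidable. Following \cite{BCCGNSU}, say that pairs $(x_i,y_i)$ of elements of an abelian group form a \emph{tricoloured sum-free set} if $x_i+y_j=x_k+y_k$ only when $i=j=k$.

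\begin{theorem}\label{thm:lower}
Suppose that an abelian group $H$ of order $M$ contains a tricoloured sum-free set of size at least $\alpha M$, and let $\epsilon=\alpha^2/4000$. If $p$ is a large enough prime, then every non-adaptive $\epsilon$-estimator for $H\times\Z_p\times\Z_{11}$ makes more than $\sqrt{M}$ queries, and every $\epsilon$-estimator makes more than $\frac12\log_2 M$.

In particular, for every small $\epsilon$ there are cyclic groups for which non-adaptive $\epsilon$-estimators need at least $\exp\left(c\log^2(1/\epsilon)\right)$ queries.
\end{theorem}

To our knowledge, the only available bound on $M$ in terms of $\alpha$ is the tower that comes from the removal lemma. Any estimator for all groups whose cost is a tower of bounded height would therefore improve on it.

\subsection*{Arithmetic removal}

The removal lemma in question is the following.

\begin{theorem}[Green \cite{green:regularity}]\label{thm:green}
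For each $k\geq3$ and $\epsilon$ there is a $\delta>0$ with the following property. If $G$ is a finite abelian group, $A_1,\ldots,A_k\subset G$, $z\in G$, and the equation
\begin{equation}\label{eqn:main}
x_1+\cdots+x_k=z,\qquad x_i\in A_i,
\end{equation}
has fewer than $\delta N^{k-1}$ solutions, then one can delete at most $\epsilon N$ elements from each $A_i$ so that it has none.
\end{theorem}

Let $\delta_k(\epsilon)$ be the largest such $\delta$ in $(0,\epsilon]$. Kr\'al', Serra and Vena \cite{KSV} deduced the theorem from graph removal, and with Fox's bound \cite{fox} their argument shows that $1/\delta_3(\epsilon)$ is at most a tower of twos of height $O(\log(1/\epsilon))$. For $\F_p^n$ with $p$ fixed the dependence is polynomial, by work of Fox and Lov\'asz \cite{FL} and of Fox, Lov\'asz and Sauermann \cite{FLS}. Behrend's construction \cite{behrend} rules this out in cyclic groups, where finding any reasonable bound is a well-known problem of Green \cite{green:problems}.

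We obtain a reasonable bound once a small set of right-hand sides is excluded.

\begin{theorem}\label{thm:most}
Let $k\geq3$, let $\eta\in(0,1)$ and put
\[ \delta=\left(\frac{\epsilon}{16k}\right)^{k+1}\eta^{256k\epsilon^{-1}\log(16/\epsilon)}. \]
For any $A_1,\ldots,A_k\subset G$, the following holds for all $z\in G$ outside a set of density less than $\eta$. If \eqref{eqn:main} has fewer than $\delta N^{k-1}$ solutions, then one can delete at most $\epsilon N$ elements from each $A_i$ so that it has none.
\end{theorem}

With $\eta=\epsilon$, for instance, we have $1/\delta=\exp\left(O_k(\epsilon^{-1}\log^2(1/\epsilon))\right)$. We stress that this falls short of solving Green's problem. The exceptional set depends on the $A_i$, and we cannot show that a prescribed $z$ lies outside it.

The closest earlier result that we know of is Csaba's singly exponential conditional triangle removal lemma \cite{csaba}, which was followed by the polynomial asymmetric removal lemma of Gishboliner, Shapira and Wigderson \cite{GSW}. Those results avoid towers by counting a longer cycle than the one being removed. Here we count and remove solutions of the same equation.

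Section \ref{section:prelim} records a form of the removal lemma suited to sumsets. Section \ref{section:algorithms} contains two algorithms, the second of which proves Theorem \ref{thm:estimate}, and Section \ref{section:lower} proves Theorem \ref{thm:lower}. The proof of Theorem \ref{thm:most} occupies Sections \ref{section:rectangle} and \ref{section:counting} and does not depend on what precedes it. We end with some comments in Section \ref{section:remarks}.

\section{Notation and preliminaries}\label{section:prelim}

Logarithms are natural unless a base is shown. Random elements of $G$ are always uniform and independent. We use Hoeffding's inequality in the following form: the proportion of $n$ independent trials in which an event occurs exceeds its probability by more than $t$ with probability at most $e^{-2nt^2}$, and likewise in the other direction.

\subsection*{Popular sums}
For $h\geq2$, write $hA$ for the set of sums of $h$ elements of $A$. Let $r(z)$ be the number of $(x_1,\ldots,x_h)\in A^h$ with sum $z$, divided by $N^{h-1}$, and put
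\[ P_\delta(A):=\{z\in G: r(z)\geq\delta\}. \]
The value of $h$ will be clear from the context. Thus $r(z)$ is the probability that $x_1,\ldots,x_{h-1}$ and $z-x_1-\cdots-x_{h-1}$ all lie in $A$ when the $x_i$ are random. Each of these $h$ elements is uniformly distributed, so deleting a set of density $\gamma$ from $A$ lowers $r(z)$ by at most $h\gamma$.

Popular sums can be detected by sampling. The removal lemma lets us dispose of the others, much as in Shao's work \cite{shao} on the Balog--Szemer\'edi--Gowers theorem.

\begin{lemma}\label{lemma:popular}
Let $h\geq2$, $\gamma\in(0,1/2]$ and $\delta=\delta_{h+1}(\gamma)$. Every $A\subset G$ has a subset $A'$ with
\[ \mu(A\setminus A')\leq h\gamma\quad\text{and}\quad\mu\big(hA'\setminus P_\delta(A)\big)\leq\gamma. \]
\end{lemma}
\begin{proof}
Put $Z=G\setminus P_\delta(A)$. There are fewer than $\delta N^h$ solutions to $x_1+\cdots+x_{h+1}=0$ with $x_1,\ldots,x_h\in A$ and $x_{h+1}\in-Z$. Apply Theorem \ref{thm:green}, and let $A'$ consist of the elements retained in all $h$ copies of $A$. If $z\in hA'\cap Z$, then $-z$ is one of the at most $\gamma N$ elements deleted from $-Z$.
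\end{proof}

\section{Two algorithms}\label{section:algorithms}

Lemma \ref{lemma:popular} shows that $\mu(P_\delta(A))$ lies, up to a small error, between the least and greatest sumset densities of the large subsets of $A$. This does not yet make it an $\epsilon$-estimate. A single element can contribute a positive proportion of the sums, so the attainable densities may have large gaps.

We give two ways around this. The first is short and handles any number of summands, but it iterates the removal lemma. The second uses that lemma only once.

\subsection*{First algorithm: via a gap between two thresholds}

\begin{proposition}\label{prop:hfold}
Let $h\geq2$. There is a non-adaptive algorithm, whose number of queries depends only on $h$ and $\epsilon$, that with probability at least $2/3$ returns a number within $\epsilon$ of $\mu(hA')$ for some $A'\subset A$ with $\mu(A\setminus A')\leq\epsilon$.
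\end{proposition}
\begin{proof}
Define $\tau_0=\epsilon$, $\gamma_j=\tau_j/2h^2$ and $\tau_{j+1}=\delta_{h+1}(\gamma_j)\leq\tau_j/8$, and write $Q_j=P_{\tau_j}(A)$. Lemma \ref{lemma:popular} gives a set $A_j\subset A$ with $\mu(A\setminus A_j)\leq h\gamma_j\leq\epsilon$ and $\mu(hA_j\setminus Q_{j+1})\leq\gamma_j$. Passing to $A_j$ lowers each $r(z)$ by at most $h^2\gamma_j=\tau_j/2$, so $Q_j\subset hA_j$. Hence
\begin{equation}\label{eqn:sandwich}
\mu(Q_j)\leq\mu(hA_j)\leq\mu(Q_{j+1})+\epsilon/8.
\end{equation}

The algorithm picks $j$ uniformly from the integers $0\leq j<\ceiling{40/\epsilon}$. The sets $Q_j$ increase with $j$, so with probability at least $9/10$ we have $\mu(Q_{j+1}\setminus Q_j)\leq\epsilon/4$. Next it takes $\ceiling{C\epsilon^{-2}}$ random elements $z$. With probability at least $9/10$, the proportions of these in $Q_j$ and in $Q_{j+1}$ are within $\epsilon/4$ of the respective densities. Finally it estimates each $r(z)$ from $\ceiling{C\tau_j^{-2}\log(1/\epsilon)}$ random tuples, and returns the proportion $v$ of estimates that are at least $\tau_j/2$.

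With probability at least $9/10$ all the estimates are accurate to within $\tau_j/4$. In that case every sampled element of $Q_j$ is counted, and every element counted lies in $Q_{j+1}$. If all three events occur, then $\mu(Q_j)-\epsilon/4\leq v\leq\mu(Q_j)+\epsilon/2$, and \eqref{eqn:sandwich} gives $\abs{v-\mu(hA_j)}\leq\epsilon$.
\end{proof}

\subsection*{Second algorithm: via closing the gaps}

We now take $h=2$. The idea is to find a few translates of $A$ that nearly cover $x+A$ for most $x\in A$, and to discard the remaining $x$. No single element can then contribute many new sums. The elements deleted by the removal lemma can therefore be put back one at a time until the sumset has the density we want.

\begin{lemma}\label{lemma:interval}
Let $\kappa\in(0,1/20]$ and $\delta=\delta_3(\kappa^2)$. Suppose that $T\subset B\subset A$ satisfy $\abs{T}\leq1/\kappa$, $\mu(A\setminus B)\leq2\kappa^2$ and
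\[ \mu\big((x+A)\setminus(T+A)\big)\leq2\kappa\quad\text{for all $x\in B$.} \]
Then any number $v$ with
\begin{equation}\label{eqn:interval}
\mu\big((T+A)\cup P_\delta(B)\big)-4\kappa\leq v\leq\mu(B+B)+4\kappa
\end{equation}
is a $5\kappa$-estimate for $A+A$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemma:popular} to $B$ with $\gamma=\kappa^2$ to get a set $B'$, and put $B_0=B'\cup T$. Then $\mu(A\setminus B_0)\leq4\kappa^2$. Since $B_0+B_0\subset(B'+B')\cup(T+A)$, we have
\[ \mu(B_0+B_0)\leq\mu\big((T+A)\cup P_\delta(B)\big)+\kappa^2\leq v+5\kappa. \]
Also $T\subset B_0$, and so
\[ \mu\big((T+A)\setminus(B_0+B_0)\big)\leq\abs{T}\,\mu(A\setminus B_0)\leq4\kappa. \]

Form a chain $B_0\subset B_1\subset\cdots\subset B$ by adding one element at a time. The new sums created by adding $x$ lie in $(x+A)\setminus(B_0+B_0)$, which has density at most $2\kappa+4\kappa$. Thus the sequence $\mu(B_j+B_j)$ starts at or below $v+5\kappa$, ends at or above $v-4\kappa$, and increases in steps of at most $6\kappa$. One of its terms is therefore within $5\kappa$ of $v$.
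\end{proof}

It remains to find suitable $T$, $B$ and $v$ by sampling. Note that the algorithm will never need to know the set $B'$.

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Put $\kappa=1/\ceiling{20/\epsilon}$. Since $\kappa^2\geq\epsilon^2/500$, it is enough to prove the stated bound with $\delta=\delta_3(\kappa^2)$. Recall that $\delta\leq\kappa^2$. With $C$ a large constant, set
\begin{gather*}
m=\ceiling{C\kappa^{-3}\log(1/\kappa)},\qquad l=\ceiling{C\kappa^{-3}\log(1/\delta)},\\
n=\ceiling{\delta^{-1}\log(20/\kappa)},\qquad d=\ceiling{C\kappa^{-2}}.
\end{gather*}
Take random elements $t_1,\ldots,t_m$, $s_1,\ldots,s_l$, $w_1,\ldots,w_n$ and $z_1,\ldots,z_d$ of $G$, and let $\nu(S)$ be the proportion of indices $j$ with $s_j\in S$. The algorithm has three steps.
\begin{enumerate}
\item Start with $T=\emptyset$. While some $t_i\in A$ has $\nu\big((t_i+A)\setminus(T+A)\big)>\kappa$, add the first such $t_i$ to $T$.
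\item Define
\[ D=\big\{x\in A:\nu\big((x+A)\setminus(T+A)\big)\leq\kappa\big\},\qquad W=D\cap\{w_1,\ldots,w_n\}. \]
\item Return the proportion $v$ of $z_1,\ldots,z_d$ that lie in $V:=(T+A)\cup(W+D)$.
\end{enumerate}

These steps need only the queries
\[ t_i,\quad s_j-t_i,\quad w_i,\quad s_j-w_i,\quad z_u-t_i,\quad z_u-w_i,\quad s_j-z_u+w_i, \]
which can all be made at the outset. Their number is $O(dnl)=O\big(\kappa^{-5}\delta^{-1}\log^2(1/\delta)\big)$.

For the analysis, put
\[ E=\big\{x\in D:\mu\big((x+A)\setminus(T+A)\big)>2\kappa\big\},\qquad B=D\setminus E. \]
Each addition in the first step raises $\nu(T+A)$ by more than $\kappa$, so $\abs{T}\leq1/\kappa$. Clearly $T\subset B$. We claim that each of the following statements fails with probability at most $1/20$, the third being conditioned on the second.
\begin{enumerate}
\item[(a)] $\mu(A\setminus D)\leq\kappa^2$.
\item[(b)] $\mu(E)\leq\kappa/n$.
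\item[(c)] No $w_i$ lies in $E$.
\item[(d)] $\mu(P_\delta(B)\setminus V)\leq\kappa$.
\item[(e)] $\abs{v-\mu(V)}\leq\kappa$.
\end{enumerate}

For $I\subset\{1,\ldots,m\}$ with $\abs{I}\leq1/\kappa$, write $T_I=\{t_i:i\in I\}$. There are at most $(m+1)^{1/\kappa}$ such $I$, and $T$ is one of the sets $T_I$.

For (a) we use the sample compression argument of Littlestone and Warmuth \cite{LW}. The set
\[ H_I=\big\{x\in A:\nu\big((x+A)\setminus(T_I+A)\big)>\kappa\big\} \]
is independent of the $t_i$ with $i\notin I$. If (a) fails then, by the stopping rule, some $H_I$ has density greater than $\kappa^2$ and contains none of these $t_i$. This has probability at most $(m+1)^{1/\kappa}(1-\kappa^2)^{m-1/\kappa}\leq1/20$.

For (b), fix the $t_i$. If $x\in E$, then for some $I$ the set $S=(x+A)\setminus(T_I+A)$ has $\mu(S)>\nu(S)+\kappa$. Hoeffding's inequality gives
\[ \E\,\mu(E)\leq(m+1)^{1/\kappa}e^{-2\kappa^2l}\leq\frac{\kappa}{20n}, \]
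and we apply Markov's inequality.

The sets $E$ and $B$ do not depend on the $w_i$. Given (b), statement (c) therefore fails with probability at most $n\mu(E)\leq\kappa\leq1/20$. An element $s\in P_\delta(B)$ lies in $V$ as soon as some $w_i$ falls in $B\cap(s-B)$, a set of density at least $\delta$. So $\E\,\mu(P_\delta(B)\setminus V)\leq e^{-\delta n}\leq\kappa/20$, which deals with (d). Finally, (e) follows from Hoeffding's inequality.

All five statements thus hold with probability at least $3/4$. Suppose that they do. Then $\mu(A\setminus B)\leq2\kappa^2$, so $T$ and $B$ satisfy the hypotheses of Lemma \ref{lemma:interval}. The lower bound in \eqref{eqn:interval} follows from (d) and (e). By (c) we have $W\subset B$, whence
\[ V\subset(B+B)\cup\big(T+(A\setminus B)\big)\cup(W+E). \]
Hence $\mu(V)\leq\mu(B+B)+2\kappa+\kappa$, and (e) gives the upper bound in \eqref{eqn:interval}. As $5\kappa\leq\epsilon$, the output is an $\epsilon$-estimate.
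\end{proof}

\section{Sets that are hard to tell apart}\label{section:lower}

Behrend-type sets were used for lower bounds in property testing by Alon \cite{alon}, and sum-free matchings by Bhattacharyya and Xie \cite{BX}. In our construction a random progression sits above each $x_i$ and each $y_i$. The size of the sumset depends on whether the two progressions with the same index have the same common difference, and this cannot be seen without querying both.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We first pass to a subfamily whose sumset is insensitive to deletions. For a set $I$ of indices, let $S(I)=\abs{\{x_i+y_j:i,j\in I\}}$. Choose $I$ to minimise $S(I)-2\abs{I}/\alpha$. The full index set gives a value of at most $-M$, so $\abs{I}\geq\alpha M/2$. By minimality,
\begin{equation}\label{eqn:minimal}
S(I')\geq S(I)-2\abs{I\setminus I'}/\alpha\quad\text{for all $I'\subset I$.}
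\end{equation}

Let $G=H\times\Z_p\times\Z_{11}$, which we regard as $11$ layers of size $K=Mp$ indexed by the last coordinate. Put $J=\{1,\ldots,\lfloor p/4\rfloor\}\subset\Z_p$. For $u,u'\in H$ and non-zero $a_i,b_i\in\Z_p$, let $A$ be the union of the full layers $3$, $8$ and $10$ with the sets
\begin{equation}\label{eqn:fibres}
\{x_i+u\}\times a_iJ\times\{0\}\quad\text{and}\quad\{y_i+u'\}\times b_iJ\times\{1\}\qquad(i\in I),
\end{equation}
where $a_iJ$ and $b_iJ$ are dilates of $J$. In the \emph{free} distribution all these parameters are uniform and independent. The \emph{tied} distribution is the same, except that $b_i=a_i$ for every $i$.

The only way to write $1$ as a sum of two elements of $\{0,1,3,8,10\}\subset\Z_{11}$ is as $0+1$. Every other residue can be written as such a sum with a summand in $\{3,8,10\}$.

\emph{The tied case.} By sum-freeness, the part of layer $1$ of $A+A$ above $x_i+y_i+u+u'$ is a copy of $a_i(J+J)$, and so has at most $p/2$ elements. The $\abs{I}$ sums $x_i+y_i$ are distinct. Hence every $A'\subset A$ satisfies
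\begin{equation}\label{eqn:tied}
\abs{A'+A'}\leq10K+S(I)p-\alpha K/4.
\end{equation}

\emph{The free case.} Write $\widehat{1_J}(r)=p^{-1}\sum_{x\in J}e^{-2\pi irx/p}$, so that $\sum_{r\neq0}\abs{\widehat{1_J}(r)}=O(\log p)$. The number of representations of any element of $\Z_p$ in $a_iJ+b_jJ$ differs from $\abs{J}^2/p$ by at most
\[ p\sum_{r\neq0}\abs{\widehat{1_J}(a_ir)}\abs{\widehat{1_J}(b_jr)}, \]
and this has expectation $O(\log^2p)$. So, with probability $1-o(1)$ as $p\to\infty$, every element has at least $p/20$ representations for all $i,j\in I$. Assume this, and let $A'$ be obtained by deleting at most $11\epsilon K$ elements from $A$.

At most $440\epsilon M$ indices $i$ lose $p/40$ or more elements from one of their two sets \eqref{eqn:fibres}. If $i$ and $j$ are not among these indices, then what remains of $a_iJ$ and $b_jJ$ still has sumset $\Z_p$. By \eqref{eqn:minimal}, layer $1$ of $A'+A'$ has at least $S(I)p-880\epsilon K/\alpha$ elements.

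Each non-empty layer of $A$ has at least $\alpha K/10>22\epsilon K$ elements. After the deletion, the sizes of a formerly full layer and a formerly non-empty one therefore add up to more than $K$, so their sumset is a full layer. Thus $A'+A'$ contains the other ten layers, and
\begin{equation}\label{eqn:free}
\abs{A'+A'}\geq10K+S(I)p-0.22\alpha K.
\end{equation}

\emph{Comparing the cases.} The bounds \eqref{eqn:tied} and \eqref{eqn:free} differ by $0.03\alpha K>2\epsilon\abs{G}$. There is therefore a threshold that the output of any $\epsilon$-estimator exceeds with probability at most $1/3$ in the tied case, and at least $2/3-o(1)$ in the free case.

Suppose that the estimator is non-adaptive and makes $q\leq\sqrt{M}$ queries, and fix its random choices. Call $(u,u')$ \emph{revealing} if, for some $i\in I$, there are queries in both $\{x_i+u\}\times\Z_p\times\{0\}$ and $\{y_i+u'\}\times\Z_p\times\{1\}$. This has probability at most $(q^2/4)\abs{I}/M^2\leq1/4$. For any other $(u,u')$, the answers depend on at most one of $a_i,b_i$ for each $i$, and so have the same distribution in both cases. The two probabilities above thus differ by at most $1/4$, a contradiction for large $p$.

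Once its random choices are fixed, an adaptive algorithm with $q$ queries is a decision tree with fewer than $2^q$ internal nodes. Querying all of them simulates it non-adaptively, so $2^q>\sqrt{M}$.

For the last claim, let $M>11$ be prime. Behrend's construction \cite{behrend} gives a set $F\subset\Z_M$ of density at least $\exp(-C\sqrt{\log M})$ with no non-trivial three-term progressions. The pairs $(x,x)$ with $x\in F$ form a tricoloured sum-free set, and $\Z_M\times\Z_p\times\Z_{11}$ is cyclic for $p>M$. Given a small $\epsilon$, choose $M$ with $\log M$ of order $c\log^2(1/\epsilon)$, so that $F$ has density at least $\sqrt{4000\epsilon}$.
\end{proof}

\section{Obtaining a rectangle without holes}\label{section:rectangle}

We turn to Theorem \ref{thm:most}. Its proof needs a part of a bipartite graph in which any two fairly large sets are joined by many edges. Results of this kind are due to Peng, R\"odl and Ruci\'nski \cite{PRR}, and a single regular pair also replaces a regular partition in \cite{csaba}. We prove the version we need by the usual density increment, phrased as an extremal choice.

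\begin{lemma}\label{lemma:rectangle}
Let $\Gamma\subset G\times G$ have size at least $\eta N^2>0$, and write $e(X,Y)=\abs{\Gamma\cap(X\times Y)}$. Let $\gamma\in(0,1/16]$ and $\rho=\gamma/(16\log(1/\gamma))$. Then there are $X,Y\subset G$ with $e(X,Y)\geq\eta^{1/\rho}N^2$ such that the following hold for all $X'\subset X$ and $Y'\subset Y$.
\begin{enumerate}
\item[(i)] If $\abs{X'}\leq\gamma\abs{X}$ or $\abs{Y'}\leq\gamma\abs{Y}$, then $e(X',Y')\leq2\gamma\,e(X,Y)$.
\item[(ii)] If $\abs{X'}\geq\gamma\abs{X}$ and $\abs{Y'}\geq\gamma\abs{Y}$, then $e(X',Y')\geq\frac12\gamma^2e(X,Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose non-empty $X$ and $Y$ maximising $e(X,Y)/(\abs{X}\abs{Y})^{1-\rho}$. The maximum is at least $\eta N^{2\rho}$, by comparison with $G\times G$. It is at most $e(X,Y)^\rho$, because $e(X,Y)\leq\abs{X}\abs{Y}$. This gives the lower bound on $e(X,Y)$.

If $f:X\to[0,1]$ and $g:Y\to[0,1]$ have averages $a$ and $b$, then
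\begin{equation}\label{eqn:fractional}
\sum_{(x,y)\in\Gamma\cap(X\times Y)}f(x)g(y)\leq(ab)^{1-\rho}e(X,Y).
\end{equation}
For indicator functions this is the maximality of $(X,Y)$. The general case follows on selecting vertices independently with probabilities $f$ and $g$ and using the concavity of $t^{1-\rho}$. Since $\gamma^{1-\rho}=\gamma e^{\gamma/16}\leq2\gamma$, we obtain (i).

For (ii), let $f\leq1_{X'}$ and $g\leq1_{Y'}$ be the multiples of these indicators with average $\gamma$. Apply \eqref{eqn:fractional} to $(f,1-g)$, $(1-f,g)$ and $(1-f,1-g)$. The corresponding values of $ab$ are $t_1=t_2=\gamma(1-\gamma)$ and $t_3=(1-\gamma)^2$, with sum $1-\gamma^2$. Each has $\rho\log(1/t_i)\leq1$, so $t_i^{1-\rho}\leq t_i+2\rho t_i\log(1/t_i)$. Moreover,
\[ \sum_it_i\log(1/t_i)\leq2\gamma\log\frac1\gamma+2(1-\gamma)\log\frac1{1-\gamma}\leq4\gamma\log\frac1\gamma. \]
The three sums therefore total at most $(1-\gamma^2/2)e(X,Y)$. Together with the sum for $(f,g)$ they make up exactly $e(X,Y)$, so the sum for $(f,g)$ is at least $\frac12\gamma^2e(X,Y)$.
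\end{proof}

\section{The counting argument}\label{section:counting}

Call two solutions of \eqref{eqn:main} \emph{disjoint} if they differ in every coordinate. As in \cite{KSV}, we view a solution as a path from a point $v_0$ to $v_0+z$. When each pair of endpoints is joined by many disjoint solutions, a typical second vertex is adjacent to a fixed proportion of the set $X$ from Lemma \ref{lemma:rectangle}, however small $X$ may be. This is why that lemma has to be applied only once.

\begin{proposition}\label{prop:count}
Let $k\geq3$, and let $Z\subset G$ have density at least $\eta>0$. Suppose that \eqref{eqn:main} has at least $\epsilon N$ pairwise disjoint solutions for each $z\in Z$. Then at least $\delta N^k$ tuples in $A_1\times\cdots\times A_k$ have their sum in $Z$, where $\delta$ is as in Theorem \ref{thm:most}.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lemma:rectangle} to $\Gamma=\{(x,y):y-x\in Z\}$ with $\gamma=\epsilon/16$, and write $e(X,Y)=\theta N^2$. Then
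\begin{equation}\label{eqn:theta}
\theta\geq\eta^{256\epsilon^{-1}\log(16/\epsilon)}.
\end{equation}
By a \emph{path} we mean a sequence $(v_0,\ldots,v_k)$ with $(v_0,v_k)\in\Gamma\cap(X\times Y)$ and $v_j-v_{j-1}\in A_j$ for each $j$. Fix at least $\epsilon N$ pairwise disjoint solutions for each $z\in Z$, and call a path \emph{marked} if its increments form one of these solutions. There are at least $\epsilon\theta N^3$ marked paths.

Disjointness has two consequences. First, a marked path is determined by its endpoints together with either $v_1$ or $v_{k-1}$. Second, at most $N$ marked paths have given values of $v_j$ and $v_{j+1}$. Indeed, the choice of $z$ and the increment $v_{j+1}-v_j$ determine the solution, and $v_j$ then determines the path.

We begin by discarding the marked paths for which
\[ \abs{X\cap(v_1-A_1)}<\gamma\abs{X}\quad\text{or}\quad\abs{Y\cap(v_{k-1}+A_k)}<\gamma\abs{Y}. \]
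By the first consequence and Lemma \ref{lemma:rectangle}(i), each offending value of $v_1$ or $v_{k-1}$ accounts for at most $2\gamma\theta N^2$ marked paths. We therefore discard at most $4\gamma\theta N^3=\epsilon\theta N^3/4$ of them.

Next put $\beta=\epsilon\theta/2k$. Suppose that, for some $1\leq j\leq k-2$ and $v\in G$, the surviving marked paths with $v_j=v$ use at least one but fewer than $\beta N$ values of $v_{j+1}$. Then discard all of them, and repeat for as long as possible. Each pair $(j,v)$ is used at most once, and by the second consequence it costs at most $\beta N^2$ paths. This step thus discards at most $k\beta N^3=\epsilon\theta N^3/2$ paths.

At least $\epsilon\theta N^3/4$ marked paths survive. At most $\theta N^2$ of them share a value of $v_1$, so they use at least $\epsilon N/4\geq\beta N$ such values. Pick one, and for $j=1,\ldots,k-2$ in turn pick $v_{j+1}$ so that $v_j$ and $v_{j+1}$ occupy positions $j$ and $j+1$ of some surviving path. There are at least $\beta N$ choices at each stage, giving at least $(\beta N)^{k-1}$ sequences $(v_1,\ldots,v_{k-1})$.

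For each such sequence, both $v_1$ and $v_{k-1}$ passed the first test. Lemma \ref{lemma:rectangle}(ii), applied to $X\cap(v_1-A_1)$ and $Y\cap(v_{k-1}+A_k)$, shows that the sequence extends to a path in at least $\frac12\gamma^2\theta N^2$ ways. The increments of a path form a tuple with sum in $Z$, and each tuple arises from at most $N$ paths. The number of tuples is therefore at least
\[ \tfrac12\gamma^2\theta\beta^{k-1}N^k=\frac{\epsilon^2}{512}\left(\frac{\epsilon}{2k}\right)^{k-1}\theta^kN^k\geq\left(\frac{\epsilon}{16k}\right)^{k+1}\theta^kN^k, \]
and \eqref{eqn:theta} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:most}]
Let $Z$ be the set of $z$ for which the assertion fails. Given $z\in Z$, take a maximal family of pairwise disjoint solutions of \eqref{eqn:main}. Deleting their $i$th coordinates from $A_i$, for each $i$, destroys every solution. The family must therefore have more than $\epsilon N$ members.

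If $\mu(Z)\geq\eta$, then Proposition \ref{prop:count} gives at least $\delta N^k$ tuples with sum in $Z$. This is impossible, since each $z\in Z$ has fewer than $\delta N^{k-1}$ solutions.
\end{proof}

\section{Concluding remarks}\label{section:remarks}

\subsection*{Deleting separately for each sum}
The definition of an $\epsilon$-estimate asks for a single set $A'$. One might instead consider, for $h\geq3$, the set $R_\epsilon$ of those $z$ that lie in $hA'$ for \emph{every} $A'\subset A$ with $\mu(A\setminus A')\leq\epsilon$. Apply Theorem \ref{thm:most} with $k=h$, with $\epsilon/h$ in place of $\epsilon$ and with $\eta=\epsilon$. For the resulting $\delta$ we get $\mu(R_\epsilon\setminus P_\delta(A))\leq\epsilon$, while $P_{\delta/4}(A)\subset R_{\delta/5h}$ by the observation in Section \ref{section:prelim}.

Sampling as in Proposition \ref{prop:hfold} thus finds, with probability at least $2/3$, a number between $\mu(R_\epsilon)-2\epsilon$ and $\mu(R_{\delta/5h})+\epsilon$. This takes only $\exp\left(O_h(\epsilon^{-1}\log^2(1/\epsilon))\right)$ queries.

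\subsection*{A prescribed right-hand side}
To empty the exceptional set in Theorem \ref{thm:most} one has to take $\eta=1/N$, and the statement is then vacuous. Nor can one simply treat the last variable of a homogeneous equation as the right-hand side. A family of disjoint solutions supplies only one solution for each value of that variable, whereas Proposition \ref{prop:count} requires $\epsilon N$.

\subsection*{Adaptivity}
Both of our algorithms are non-adaptive, and Theorem \ref{thm:lower} loses a logarithm when adaptivity is allowed. With Behrend's sets as input, it does not exclude an efficient adaptive algorithm.

\begin{question}
Is there an adaptive $\epsilon$-estimator for $\Z_N$ making $\epsilon^{-O(1)}$ queries, uniformly in $N$?
\end{question}

By Theorem \ref{thm:lower}, a positive answer would imply that tricoloured sum-free sets in $\Z_M$, for $M$ prime, have size $O\big(M/(\log M)^{c}\big)$.

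\end{document}
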